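# Threshold currents and delay time of a fluxon at a dipole impurity in the discrete Josephson transmission line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluxon scattering by a dipole impurity, which models an inductively coupled qubit, is studied analytically for the damped and biased discrete sine-Gordon equation. For any discreteness at which a stable moving fluxon exists, the delay time in an infinite line is shown to be $O(|\mu|^3)$ in the qubit coupling $\mu$, because the linear term cancels exactly. For weak discreteness and weak damping, the leading lattice corrections to both threshold currents and to the delay time are found. They are proportional to the squared lattice spacing rather than exponentially small, and they increase both the delay time and the difference of the thresholds. Near a generic lower end point of a velocity–bias branch, the thresholds differ by at most $O(|\mu|^5)$ and the delay time obeys a logarithmic law.

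## 1. Introduction

Arrays of Josephson junctions carry topological solitons, or fluxons, which can be launched and detected one at a time [1,2]. A fluxon in a Josephson transmission line (JTL) can probe a flux qubit coupled to one cell. The two qubit states act as current dipoles of opposite polarity, so the state can be read from the transmission of the fluxon or from its arrival time [3–5].

The analytical theory of this readout has been developed for the continuum. Fedorov et al. [4] found the delay $\pi|\mu|/(2v^3)$ of a slow ballistic fluxon with velocity $v$, and observed numerically that damping reduces it. Both threshold currents were obtained in [6] by the method of [7]. The recent readout proposal [8] also uses the continuum equation.

Starodub and Zolotaryuk [9] studied the discrete line. Their simulations showed that discreteness increases the delay time and brings the two threshold currents together. Their analytical lattice result is an exponentially small Peierls–Nabarro (PN) correction to one threshold. No lattice formula was given for the other threshold or for the delay.

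Moving kinks in the homogeneous underdamped lattice were studied in [10,11]. Lattice fronts passing obstacles were treated in [12] by comparison principles, which fail at weak damping.

The aim of this work is to derive the thresholds and the delay from the lattice equation itself, with error estimates. Section 2 defines the model. The threshold currents are obtained in Sec. 3 and the delay time in Sec. 4. Section 5 contains the conclusions.

## 2. The model

We take the model of [9] on an infinite line:

$$
\ddot\phi_n+\alpha\dot\phi_n+\sin\phi_n-\kappa\hat\Delta\phi_n=\gamma+\mu f_n,\qquad f_n=\kappa(\delta_{n,1}-\delta_{n,0}). \tag{1}
$$

Here $\hat\Delta\phi_n=\phi_{n+1}-2\phi_n+\phi_{n-1}$, $\alpha>0$ is the damping, $0<\gamma<1$ is the bias, and $h=\kappa^{-1/2}$ is the lattice spacing. The polarity is $\sigma=\operatorname{sign}\mu$. The junctions are numbered so that the fluxon moves to the right. It meets a barrier for $\sigma=+1$ and a well for $\sigma=-1$.

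For $\mu=0$ a steadily moving fluxon has the form

$$
\phi_n=\Phi(n-ct),\qquad \Phi(-\infty)=2\pi+\theta,\quad \Phi(+\infty)=\theta,\quad \theta=\arcsin\gamma, \tag{2}
$$

with $c>0$. We describe nearby solutions by a return map, as in [11,13].

Choose the origin so that $\Phi'(0)\ne0$, and let $t_m$ be the moment when the front brings $\phi_m$ to the value $\Phi(0)$. The state seen from the fluxon is the bounded sequence $z_m=(\phi_{m+n}(t_m),\dot\phi_{m+n}(t_m))_{n\in\mathbb Z}$. Equation (1) becomes, without approximation,

$$
z_{m+1}=P(z_m,g_m),\qquad t_{m+1}-t_m=T(z_m,g_m),\qquad g_m=\gamma\mathbf 1+\mu f^{(m)}, \tag{3}
$$

where $f^{(m)}_n=f_{m+n}$ and $\mathbf 1$ is the constant sequence. During a passage the impurity takes every position relative to the fluxon once, and

$$
\sum_m f^{(m)}=\Big(\sum_n f_n\Big)\mathbf 1 . \tag{4}
$$

For the dipole this sum is zero.

The fluxon (2) is a fixed point $z_*$ of $P$. Let $A=P_z$ be the derivative there, acting on bounded sequences. We consider two cases.

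**Stable fluxon.** The spectrum of $A$ lies strictly inside the unit circle. The Appendix proves that such a fluxon exists for every $\alpha$ and $\gamma$ if $\kappa$ is large enough.

**End point of a branch.** At $\gamma=\gamma_*$ the operator $A$ has an algebraically simple eigenvalue $1$, and the rest of its spectrum lies in a disc of radius less than $1$. Let $\psi$ and $\ell$ be the right and left eigenvectors, with $\ell\psi=1$. We assume that $\ell P_g\mathbf 1$ and $-\ell P_{zz}[\psi,\psi]$ are nonzero and of the same sign. Rescaling $\psi$ then gives

$$
\ell P_g\mathbf 1=-\tfrac12\ell P_{zz}[\psi,\psi]=q>0. \tag{5}
$$

This is a nondegenerate saddle-node bifurcation. The nearby fixed points form an analytic curve

$$
\zeta(s)=z_*+s\psi+O(s^2),\qquad \gamma=\gamma_*+s^2 . \tag{6}
$$

The leading multiplier is $1-2qs+O(s^2)$, so the fluxon is stable for $s>0$ and unstable for $s<0$.

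End points are typical of underdamped lattices [10]. For $\kappa=1$ and $\alpha=0.01$, the computations in [11] show a minimum of $\gamma(c)$ at $c\approx0.169$, where a real multiplier crosses $1$. The existence of an end point is a hypothesis of Results 2 and 4.

## 3. Passage through the qubit and the threshold currents

### 3.1. General properties of the scattering solutions

Put $\|y\|_\eta=\sup_n e^{-\eta|n|}|y_n|$ for $0\le\eta\le1$. A distant impurity is small in this norm: $\|f^{(m)}\|_\eta\le Ce^{-\eta|m|}$. The letter $C$ denotes various positive constants.

By the implicit function theorem, $P$ and $T$ are analytic near the fixed point in the norm $\|\cdot\|_0$. Shifts and multiplications by bounded sequences are bounded in every norm $\|\cdot\|_\eta$, and $T$ is determined by a single site. Gronwall's inequality for the variational equations therefore gives, for $j\le3$,

$$
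\|D^jP[y_1,\dots,y_j]\|_\eta+|D^jT[y_1,\dots,y_j]|\le C\|y_1\|_\eta\prod_{i>1}\|y_i\|_0 . \tag{7}
$$

The derivatives are taken in both arguments.

Let $Q=1-\psi\ell$, with $\ell=0$ in the stable case. Hölder's inequality for the row sums of a matrix $B$ gives $\|B\|_\eta\le\|B\|_0^{1-\eta}\|B\|_1^\eta$. Apply this to $B=A^{j+1}-A^j$, whose first norm decays geometrically and whose second is at most $C^{j+1}$. We can then fix a small $\eta>0$ such that

$$
\|A^jQ\|_0+\|A^jQ\|_\eta\le C\rho^j,\qquad \rho<e^{-\eta},\qquad |\ell y|\le C\|y\|_\eta . \tag{8}
$$

Let $\zeta$ be $z_*$ in the stable case, or one of $\zeta(\pm s)$ near an end point. Write $z_m=\zeta+y_m$ and $R_m=P(\zeta+y_m,g_m)-\zeta-Ay_m$. The *incoming* solution is defined by

$$
y_m=\sum_{j<m}A^{m-1-j}R_j,\qquad m\le0 . \tag{9}
$$

The *outgoing* solution with a prescribed small $Qy_0$ is defined by

$$
y_m=A^mQy_0+\sum_{0\le j<m}A^{m-1-j}QR_j-\psi\sum_{j\ge m}\ell R_j,\qquad m\ge0 . \tag{10}
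$$

We work in a $\|\cdot\|_0$-ball of small fixed radius $\delta$, with $|s|,|\mu|\ll\delta$. By (7), $R_m$ has Lipschitz constant $C\delta$ in both norms. By (8), both equations are then contractions in the norm

$$
|||y|||=\sup_m\max\big(\|y_m\|_0,\ e^{\eta|m|}\|y_m\|_\eta\big). \tag{11}
$$

Their solutions satisfy $|||y|||\le C|\mu|$ and $|||y|||\le C(|\mu|+\|Qy_0\|_0)$, respectively. The estimates hold for complex parameters, so the solutions are analytic in $s$, $\mu$ and $Qy_0$.

In the stable case (9) is a contraction on all of $m\in\mathbb Z$. Every orbit that stays in the ball approaches its solution geometrically, so the launch conditions are forgotten.

### 3.2. Weak discreteness

Let $a=\alpha/\sqrt{|\mu|}$, and let $\gamma_c^\pm$ be the thresholds of the continuum collective-coordinate equation. For $a\to0$ they are [6]

$$
\gamma_c^+\simeq\frac{2\sqrt{2|\mu|}}{\pi}\,\alpha,\qquad \gamma_c^-\simeq\frac{4\Gamma(1/4)}{\pi^{5/4}}|\mu|^{1/4}\alpha^{3/2}.
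$$

**Result 1.** *Fix $N$ and a sufficiently small $a>0$. Let $\kappa\to\infty$ and $\mu\to0$, with $|\mu|\ge\kappa^{-N}$ and $\gamma=O(|\mu|)$. For a fluxon launched far from the impurity with its steady velocity, the thresholds of Eq. (1) are*

$$
\gamma^\pm_{thr}=\gamma_c^\pm\Big[1+\frac{\chi_\pm(a)}{\kappa}+O\big(\kappa^{-2}+|\mu|^{1/2}\big)\Big],\qquad
\lim_{a\to0}\chi_+=\frac1{24},\quad \lim_{a\to0}\chi_-=\frac5{144}. \tag{12}
$$

*Above this error band the fluxon escapes to $+\infty$. Below it the fluxon never passes.*

The $1/\kappa$ term dominates the error when $|\mu|\ll\kappa^{-2}$. The proof has three steps.

*Step 1: reduction.* We justify a lattice version of the McLaughlin–Scott equation [14] for all times, using an energy estimate of the kind developed for the continuum in [15]. Put $\varepsilon=|\mu|^{1/2}$, $x_n=h(n-\frac12)$ and $\langle w,w'\rangle=h\sum w_nw'_n$, with the associated norm $\|\cdot\|$.

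Solve $\kappa[K(x+h)-2K(x)+K(x-h)]=\sin K$ in powers of $h^2$, starting from $K_0=4\arctan e^{-x}$. Each order is solvable, because its source is odd and the zero mode $K_0'$ is even. Truncate the series so that the residual and its derivatives are $O(\varepsilon^4e^{-|x|/2})$. This is possible because $\varepsilon\ge h^N$. By Poisson summation, lattice sums of smooth localized functions of $K$ equal the corresponding integrals to the same accuracy. Define

$$
M=\int K'^2dx,\qquad u(X)=h^{-1}\big[K(-X-h/2)-K(-X+h/2)\big].
$$

The equation $(1-\kappa\hat\Delta)B=f$ has the solution $B_n=\operatorname{sign}(x_n)e^{-k|x_n|}/[2\cosh(kh/2)]$, where $2\sinh(kh/2)=h$. It is bounded and localized uniformly in $h$. Write

$$
\phi_n=\theta+\mu B_n+K(x_n-X)+w_n,\qquad \langle w,K'\rangle=0 .
$$

At launch we take $w=\dot w=0$ and $\dot X=2\pi\gamma/(\alpha M)$. With $\mathcal L=-\kappa\hat\Delta+\cos K$, Eq. (1) reads

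$$
\ddot w+\alpha\dot w+\mathcal Lw=(\ddot X+\alpha\dot X)K'+F+\mathcal N,\qquad F=(\gamma+\mu B)(1-\cos K)-\dot X^2K''. \tag{13}
$$

Here $\|\mathcal N\|\le C(\varepsilon^4+Z)$, where $Z=\|\dot w\|^2+\langle w,(1-\kappa\hat\Delta)w\rangle$.

Assume provisionally that $|\dot X|\le C_0\varepsilon$ and $Z\le\varepsilon^3$. Project (13) on $K'$ and use the time derivatives of $\langle w,K'\rangle=0$. Since $\mathcal LK'=O(\varepsilon^4)$, the impurity term is

$$
\langle B,(1-\cos K)K'\rangle=\langle f,K'\rangle+O(\varepsilon^4)=u'(X)+O(\varepsilon^4).
$$

We obtain

$$
M(\ddot X+\alpha\dot X)=2\pi\gamma-\mu u'(X)+O(\varepsilon Z^{1/2}+\varepsilon^4). \tag{14}
$$

In particular $\ddot X=O(\varepsilon^2)$, $\|F\|=O(\varepsilon^2)$ and $\|\dot F\|=O(\varepsilon^3)$.

The operator $-\partial_x^2+\cos K_0$ has spectrum $\{0\}\cup[1,\infty)$. Linear interpolation of $w$ transfers its coercivity to the lattice with relative error $O(h)$. Hence $\|\dot w\|^2+\langle\mathcal Lw,w\rangle\ge Z/C$. With the centred difference $\nabla w_n=(w_{n+1}-w_{n-1})/(2h)$, define

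$$
\mathcal E=\tfrac12\|\dot w\|^2+\tfrac12\langle\mathcal Lw,w\rangle-\langle F,w\rangle+\dot X\langle\dot w,\nabla w\rangle+\tfrac\alpha2\langle w,\dot w\rangle .
$$

In $\dot{\mathcal E}$, the terms $\frac12\langle\dot{\mathcal L}w,w\rangle$ and $-\dot X\langle\mathcal Lw,\nabla w\rangle$ cancel up to $O(\varepsilon hZ)$ after summation by parts. Using also $\langle K',\dot w\rangle=\dot X\langle K'',w\rangle$, we find

$$
\dot{\mathcal E}=-\tfrac\alpha2\big(\|\dot w\|^2+\langle\mathcal Lw,w\rangle\big)+O(\varepsilon h+\varepsilon^{3/2})Z+O(\varepsilon^3Z^{1/2})\le-\varepsilon Z/C+C\varepsilon^5 . \tag{15}
$$

Since $Z/C-C\varepsilon^4\le\mathcal E\le C(Z+\varepsilon^4)$, this gives $Z\le C\varepsilon^4$. If $C_0$ was chosen large, the damped equation (14) also improves the provisional bound on $\dot X$. Thus (14) holds for all times with error $O(\varepsilon^3)$.

While $\dot X>0$, Eq. (14) is a first-order equation for $\dot X$ as a function of $X$, and its solution increases with the force. The true trajectory therefore lies between those of the error-free equation with biases $\gamma\pm C\varepsilon^3$. If the upper bias is below threshold, the trajectory can never cross the threshold orbit or pass its saddle. The lattice thresholds thus agree with those of the error-free equation up to a relative error $O(\varepsilon)$.

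*Step 2: the coefficients.* To order $h^2$ the kink equation has the first integral

$$
\tfrac12K'^2+\tfrac{h^2}{12}\big(K'K'''-\tfrac12K''^2\big)=1-\cos K .
$$

It gives the known shape correction [16], $K=4\arctan e^{-y}$ with $y=x+h^2(3\tanh x-x)/24$. Hence

$$
u=2\operatorname{sech}y\,\Big(1+\frac{h^2}{24}\operatorname{sech}^2y\Big),\qquad y=y(X).
$$

Let $J_j=\int\operatorname{sech}^jy\,dy$, so that $J_{j+2}=jJ_j/(j+1)$. Integrating in the variable $y$, we get to order $1/\kappa$

$$
\frac M8=\frac{u(0)}2=1+\frac1{24\kappa},\qquad
\int u^j\,dX=2^jJ_j\Big[1+\frac{(j-1)^2}{24(j+1)\kappa}\Big]. \tag{16}
$$

*Step 3: weak damping.* Measure time in units of $1/\varepsilon$. Let $V(X)$ be the velocity, $v$ its steady value, and $U=\sigma u/M$. The error-free equation is

$$
VV'=a(v-V)-U'. \tag{17}
$$

The threshold orbit runs from $V(-\infty)=v$ to a saddle $X_s$, where $V=0$ and $U'=av$. Let $v_1$ and $U_1$ be the derivatives of the threshold velocity and of $U$ with respect to $h^2$ at $h=0$. Then

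$$
\frac{v^2}2+a\int_{-\infty}^{X_s}(v-V)\,dX=U(X_s),\qquad
av_1\int_{-\infty}^{X_s}e^{at}dX=\int_{-\infty}^{X_s}e^{at}U_1'\,dX . \tag{18}
$$

The first identity is the energy balance of [6,7]. The second follows by differentiating (17) and using the integrating factor $e^{at}$, with $dt=dX/V$. The boundary terms vanish because $V$ decays faster than $e^{-at}$ at the saddle. The coefficient of $v_1$ is positive, so the threshold is smooth in $h^2$.

For the barrier, $0\le v-V\le\sqrt{2U}$, so $v^2\to2U(0)$ as $a\to0$. The saddle stays nondegenerate. Taking $t=0$ at $X=-1$, we have $a\int e^{at}dX\to v$, and hence $vv_1\to U_1(0)$.

For the well, put $W=-U=\frac14\operatorname{sech}X$ and $E=V^2/2-W$. Then $V\ge v$ for $X\le0$, and $E'=a(v-V)\le av$. It follows that

$$
-W(X_s)-av\,[X_s-\max(X,0)]\le E\le v^2/2 . \tag{19}
$$

Thus $V\le v+\sqrt{2W}$, and (18) gives $v^2=O(a)$. Consequently $X_s=\ln(1/av)+O(1)$, $vX_s\to0$ and $E\to0$. Dominated convergence in (18) yields

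$$
v^2\sim2a\int\sqrt{2W}\,dX .
$$

Now (19) implies $V\ge C^{-1}\sqrt W\min(1,X_s-X)$. Taking $t=0$ at $X=0$, we get

$$
|t|\le CW^{-1/2}\Big[1+\ln^+\frac1{X_s-X}\Big].
$$

Also $aW(X_s)^{-1/2}\to0$ and $|U_1|+|U_1'|\le C(1+|X|)W$. These bounds give $a\int e^{at}dX=v+O(a|\ln a|)$. They also allow $e^{at}$ to be replaced by $1+at$ in the last integral of (18), with error $o(a)$. Integration by parts gives

$$
vv_1\sim-a\int U_1(2W)^{-1/2}dX .
$$

In both cases $v_1$ is therefore obtained by differentiating the limiting formula for $v$. Since $\gamma\propto Mv$, we have $\gamma^+_{thr}\propto[Mu(0)]^{1/2}$ and $\gamma^-_{thr}\propto M^{3/4}(\int\sqrt u\,dX)^{1/2}$. Substituting (16) proves (12). ∎

The formula of [9] gives the relative correction $\Delta_{PN}/(2|\mu|)$ to $\gamma^+_{thr}$, where $\Delta_{PN}=16\pi^2\sqrt\kappa/\sinh(\pi^2\sqrt\kappa)$. In the regime of Result 1 this is smaller than every power of $1/\kappa$. The leading correction comes instead from the fluxon mass and the impurity potential, both of which depend on discreteness.

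### 3.3. Thresholds near the end point of a branch

No restriction on $\kappa$ is made here. We define $\gamma^\pm_{thr}$ as the lower bound of the biases at which a fluxon that arrives on the stable branch also departs on it.

**Result 2.** *Near an end point there is an analytic function $s_0(\mu)=s_2\mu^2+s_3\mu^3+\dots$, with no linear term, that has the following property for small $s>0$ and $\mu$. If $s>s_0(\mu)$, the fluxon passes and returns to its branch. If $s<s_0(\mu)$, it leaves a fixed neighbourhood of $z_*$. Hence*

$$
\gamma^\pm_{thr}=\gamma_*+\big[\max\{0,s_0(\pm|\mu|)\}\big]^2,\qquad \gamma^+_{thr}-\gamma^-_{thr}=O(|\mu|^5). \tag{20}
$$

If $s_2<0$, the two thresholds are exactly equal for all small $\mu$. If $s_2>0$, then

$$
\gamma^\pm_{thr}=\gamma_*+s_2^2\mu^4\pm2s_2s_3|\mu|^5+O(\mu^6).
$$

*Proof.* We match solutions at $m=0$, in the manner of Lin [17]. Let $z_m$ be the incoming solution for $\zeta(s)$, continued to $m>0$ by (3). Let $z_m^{\rm s}$ and $z_m^{\rm u}$ be the outgoing solutions for $\zeta(s)$ and $\zeta(-s)$ that have the same $Q$-component as $z_0$. Define

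$$
p_m=\ell(z_m-z^{\rm u}_m),\qquad \hat p_m=\ell(z^{\rm s}_m-z^{\rm u}_m),\qquad \tilde p_m=p_m-\hat p_m .
$$

Their values at $m=0$ are analytic in $(s,\mu)$. At $s=0$ the outgoing solutions coincide, so $\hat p_0=0$. At $\mu=0$ we have $p_0=\hat p_0=2s+O(s^2)$. By (9), (10) and (4),

$$
\partial_\mu p_0\big|_{s=\mu=0}=\sum_{j\in\mathbb Z}\ell P_gf^{(j)}=q\sum_nf_n=0 .
$$

The implicit function theorem shows that $p_0$ vanishes on an analytic curve $s=s_0(\mu)=O(\mu^2)$ and has the sign of $s-s_0$. Moreover,

$$
p_0/\hat p_0=(1-s_0/s)\,H(s,\mu), \tag{21}
$$

where $H$ is analytic and $H(s,0)=1$.

It remains to show that the sign of $p_0$ decides the outcome. Write $z_m-z_m^{\rm u}=p_m\psi_m$, so that $\psi_0=\psi$. Let $A_m$ be the average of $P_z(\cdot,g_m)$ over the segment joining the two orbits. Then

$$
\frac{p_{m+1}}{p_m}=1+\ell(A_m-A)\psi_m,\qquad
Q\psi_{m+1}=\frac{p_m}{p_{m+1}}\big[AQ\psi_m+Q(A_m-A)\psi_m\big]. \tag{22}
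$$

The same relations hold for the other two pairs of orbits. By (8), $\|Q\psi_m\|_0\le C\delta$ as long as the orbits stay in the ball.

Put $\epsilon_m=(|\mu|+s^2)e^{-\eta m}$. By (7) and (11), replacing $z^{\rm s,u}_m$ by $\zeta(\pm s)$ and $g_m$ by $\gamma\mathbf 1$ changes the first relation in (22) by $O(\epsilon_m)$. Taylor expansion with (5) then gives

$$
\begin{aligned}
p_{m+1}/p_m&=1+q(2s-p_m)+O(\delta)(s+|p_m|)+O(\epsilon_m),\\
\tilde p_{m+1}/\tilde p_m&=1-q(2s+\tilde p_m)+O(\delta)(s+|\tilde p_m|)+O(\epsilon_m).
\end{aligned} \tag{23}
$$

Note that $\sum\epsilon_m$ is small. If $p_0<0$, the first ratio is at least $1+qs-C\epsilon_m$, so the orbit leaves the ball.

If $p_0>0$, the first ratio is at least $1+qs/4-C\epsilon_m$ when $p_m\le3s/2$, and at most $1-qs/4+C\epsilon_m$ when $p_m\ge5s/2$. Hence $0<p_m\le C(s+\mu^2)$ for all $m\ge0$, and eventually $|p_m-2s|\le3s/5$. Since $\hat p_m\to2s+O(s^2)$, eventually $|\tilde p_m|\le s$. The second line of (23) then forces $\tilde p_m\to0$ geometrically, and $\|z_m-\zeta(s)\|_\eta\to0$. ∎

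A fluxon that leaves the branch may be trapped or may settle on another moving state. Both outcomes were seen in [9]. If no sustained propagation is possible below $\gamma_*$, then in either case the least bias that allows passage is $\gamma_*+O(\mu^4)$ for both polarities.

## 4. The delay time

### 4.1. The infinite line

The extra travel time caused by the impurity is

$$
\tau(\mu)=\sum_{m\in\mathbb Z}\big[T(z_m,g_m)-1/c\big]. \tag{24}
$$

The readout signal is $\Delta t=|t_+-t_-|$, where $t_+-t_-=\tau(|\mu|)-\tau(-|\mu|)$.

**Result 3.** *For a stable fluxon, any $\kappa$ and $\alpha>0$, and any finitely supported $f$, the function $\tau$ is analytic near $\mu=0$, and*

$$
\tau'(0)=\Big(\sum_nf_n\Big)\frac{d}{d\gamma}\frac1c . \tag{25}
$$

*For the dipole, therefore, $\tau=\tau_2\mu^2+\tau_3\mu^3+\dots$ and*

$$
t_+-t_-=2\tau_3|\mu|^3+O(|\mu|^5). \tag{26}
$$

*Proof.* By (7) and (11), the terms of (24) are bounded by $C|\mu|e^{-\eta|m|}$, also for complex $\mu$. So $\tau$ is analytic.

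At $\mu=0$, Eq. (9) gives $\partial_\mu y_m=\sum_{j\ge0}A^jP_gf^{(m-1-j)}$. All sums converge absolutely in $\|\cdot\|_\eta$. Summing over $m$ with (4), we get

$$
\tau'(0)=\Big(\sum_nf_n\Big)\big[T_z(1-A)^{-1}P_g+T_g\big]\mathbf 1 .
$$

Differentiating $z_*=P(z_*,\gamma\mathbf 1)$ and $1/c=T(z_*,\gamma\mathbf 1)$ shows that the last factor is $d(1/c)/d\gamma$. The even powers of $\mu$ cancel in $t_+-t_-$. ∎

It was noted in [4] that, with damping, the slowing of the fluxon is partly compensated by a later acceleration. Result 3 shows that at first order the compensation is complete for every $\alpha>0$. Radiation, relativistic effects and the PN potential are all included.

Near an end point the delay can be found all the way to the threshold. Put $\Lambda=-T_z\psi/q$, so that $1/c=1/c_*-q\Lambda s+O(s^2)$. This constant is a property of the line without the qubit.

**Result 4.** *Near an end point, for small $\mu$ and small $s>\max\{0,s_0(\mu)\}$,*

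$$
\tau(\mu)=\big[\Lambda+O(s+\mu^2)\big]\ln\frac{s}{s-s_0(\mu)}+O(s|\mu|+\mu^2),\qquad s=\sqrt{\gamma-\gamma_*}. \tag{27}
$$

*Proof.* We keep the notation of Sec. 3.3. Hats refer to the pair $(z^{\rm s},z^{\rm u})$ and tildes to the pair $(z,z^{\rm s})$. Put $\omega_m=s+\mu^2+|\mu|e^{-\eta m}$.

In the norm $\|\cdot\|_\eta$, all three orbits lie within $C\omega_m$ of $z_*$. By (7), (8) and (22), the directions $\psi_m,\hat\psi_m,\tilde\psi_m$ then lie within $C\omega_m$ of $\psi$.

We also have $\|A_m-\hat A_m\|_0\le C|\tilde p_m|$ and $\tilde p_{m+1}/\tilde p_m=1+O(\delta)$. Subtracting the contracting recursions (22) for the two pairs gives $\|\psi_m-\hat\psi_m\|_0\le C|\tilde p_m|$. Therefore

$$
\frac{p_{m+1}}{p_m}-\frac{\hat p_{m+1}}{\hat p_m}
=\ell(A_m-\hat A_m)\psi_m+\ell(\hat A_m-A)(\psi_m-\hat\psi_m)
=-\tilde p_m[q+O(\omega_m)].
$$

Both ratios are $1+O(\omega_m)$, so the same formula holds for the difference of their logarithms. Similarly,

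$$
T(z_m,g_m)-T(z_m^{\rm s},g_m)=-\tilde p_m[q\Lambda+O(\omega_m)].
$$

We sum both relations over $m\ge0$. The logarithms telescope, and $p_m/\hat p_m\to1$. The sequence $\tilde p_m$ has constant sign. Since $\tilde p_0=O(\mu)$, we also have $\sum|\mu\tilde p_m|e^{-\eta m}=O(\mu^2)$. Eliminating $\sum\tilde p_m$ gives

$$
\tau=\tau^{\rm s}-[\Lambda+O(s+\mu^2)]\ln(p_0/\hat p_0)+O(\mu^2),
$$

where $\tau^{\rm s}$ is the sum (24) with $z_m$ replaced by $z_m^{\rm s}$ for $m\ge0$.

By (21), this is (27) with the extra term $\Theta=\tau^{\rm s}-\Lambda\ln H$. The function $\Theta$ is analytic in $(s,\mu)$ and vanishes at $\mu=0$. For each fixed $s>0$, Result 3 gives $\tau=O(\mu^2)$. Dividing by $\mu$ and letting $\mu\to0$, we find $\partial_\mu\Theta(s,0)=O(s)$. Hence $\Theta=O(s|\mu|+\mu^2)$. ∎

If $s_2>0$ and $\Lambda\neq0$, the travel time diverges logarithmically at the threshold. In the range $\mu^2\ll s\ll|\mu|$, and for $\Lambda s_3\ne0$, Eq. (27) gives

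$$
\Delta t\simeq\frac{2|\Lambda s_3|\,|\mu|^3}{\sqrt{\gamma-\gamma_*(\kappa)}} . \tag{28}
$$

A nondegenerate end point depends smoothly on $\kappa$. Suppose that $d\gamma_*/d\kappa<0$ and that $\gamma_*$ reaches the working bias at $\kappa=\kappa_*$. Then in this range the delay grows with discreteness as $(\kappa-\kappa_*)^{-1/2}$.

### 4.2. A long, weakly discrete line

Put $v_\infty=\pi\gamma/(4\alpha)$ and $\nu=|\mu|/(2v_\infty^2)$. Let the fluxon be launched at $X=-L$ and detected at $X=L$.

**Result 5.** *In the regime of Result 1, with $0<\nu<1$ fixed and $a$ small enough,*

$$
t_+-t_-=\frac{1}{v_\infty}\Big[D_0+\frac{D_1}{\kappa}+O\big(\kappa^{-2}+|\mu|^{1/2}L+e^{-L/C}\big)\Big]. \tag{29}
$$

*The coefficients depend only on $a$ and $\nu$. Up to $O(a)$ in each coefficient,*

$$
D_0+\frac{D_1}\kappa=2\sum_{j=3,5,\dots}b_jJ_j\nu^j\Big[1+\frac{j^2+1}{12(j+1)\kappa}\Big],\qquad
b_j=\frac{j-1}{4^{j-1}j}\binom{2j-2}{j-1}. \tag{30}
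$$

*Proof.* By the comparison in Step 1, the travel time lies between those of (17) with biases $\gamma\pm C\varepsilon^3$. This gives the error $|\mu|^{1/2}L$. Solutions of (17) relax exponentially, so passing to the infinite line costs $e^{-L/C}$.

Integrating (17) over the line gives $\int(v-V)\,dX=0$. Therefore

$$
\tau=\int\Big(\frac1V-\frac1v\Big)dX=\int\frac{(V-v)^2}{v^2V}\,dX . \tag{31}
$$

The quantity $r=(V^2-v^2)/2+U$ obeys $r'=-(a/v)r+a\,O(|U|+r^2)$. Hence

$$
|r|\le Ca\min\big(e^{X/2},e^{-aX/(2v)}\big).
$$

Replacing $V$ by $\sqrt{v^2-2U}$ in the last integral of (31) thus causes an error of order $\int(|rU|+r^2)\,dX=O(a)$. With $U$ truncated at order $h^2$, this estimate is uniform for small complex $h^2$. By Cauchy's formula it also holds for the coefficient of $h^2$.

Finally, expand the integrand using $(1-x)^{-1/2}+(1-x)^{1/2}-2=\sum_{j\ge2}b_jx^j$, with $x=2U/v^2=\sigma\nu Mu/16$. In the original units $v=8v_\infty/M$. Equation (16) now gives (30). ∎

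Every term of (30) is positive, so the delay time increases with discreteness. The first term is

$$
\Delta t\simeq\frac{\pi|\mu|^3}{32\,v_\infty^7}\Big(1+\frac5{24\kappa}\Big), \tag{32}
$$

and the higher terms have larger relative corrections.

### 4.3. Dependence on the length of the line

The linear signal survives if the detector is close to the qubit. For any stable fluxon, (11) shows that stopping the sum (24) after $m$ cells changes it by $O(|\mu|e^{-\eta m})$.

Within the reduced equation (17) this term is explicit. To first order in $\mu$, and in the original units, the delay accumulated up to the point $X$ satisfies $\tau'+(\alpha/v)\tau=\mu u/(Mv^3)$. Since $\int u\,dX=2\pi$, for $L\gg1$ and $\alpha\ll v$ we get

$$
(t_+-t_-)_{\rm lin}=\frac{2|\mu|}{Mv^3}\int_{-\infty}^Le^{-\alpha(L-X)/v}u\,dX
\simeq\frac{\pi|\mu|}{2v_\infty^3}\Big(1+\frac1{12\kappa}\Big)e^{-\alpha L/v}. \tag{33}
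$$

For $\alpha L\ll v$ and $\kappa\to\infty$ this is the ballistic result of [4]. For small $\nu$ it falls below the cubic term (32) at $L\simeq(2v/\alpha)\ln(2/\nu)$.

## 5. Discussion and conclusions

The results bear on the three bias sectors introduced in [9] as follows.

**I. Neither polarity is passed.** At weak discreteness and weak damping, the upper edge of this sector rises by the factor $1+5/(144\kappa)$. This supplies the lattice formula for $\sigma=-1$ that was missing in [9].

**II. One polarity is passed.** The narrowing of this sector seen in [9] for $\kappa\sim1$ is not a general law. By (12), weak discreteness widens it, by the factor $1+1/(24\kappa)$ at weak damping. Near an end point its width is at most $O(|\mu|^5)$. For $s_2<0$ the width is exactly zero, which is a possible mechanism for the coincidence of the thresholds reported near $\kappa=0.5$.

**III. Both polarities are passed.** The growth of the delay with discreteness is established by (29) and (30) at large $\kappa$. Near an end point it is described by (27) and (28). In an infinite line the signal is at most cubic in the coupling.

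A linear signal can be recovered in two ways. The detector can be placed within a distance $v/\alpha$ of the qubit. Alternatively, a constant flux can be added to the coupled cell, so that the two states correspond to $\mu_0\pm|\mu|$. For $|\mu|\ll|\mu_0|$ and small $\mu_0$, Result 3 then gives $t_+-t_-\simeq4\tau_2\mu_0|\mu|$.

All the results are asymptotic in the qubit coupling. The error constants have not been evaluated, so no quantitative agreement with the simulations at $|\mu|=0.2$ is claimed. Results 2 and 4 assume an end point, for which the evidence is numerical [10,11], and the coefficients $s_2$ and $s_3$ remain to be computed for particular lines.

## Appendix. Stable fluxons at large $\kappa$

Fix $\alpha>0$ and $0<\gamma<1$. We continue the continuum fluxon to the lattice, as was done for first-order lattice equations in [18]. Let $x=hn-vt$, with $v=hc$.

A perturbation $e^{\lambda t}w(x)$ of a fluxon $\Phi$ obeys $(\Sigma_h(\lambda)+\mathcal V)w=0$. Here $\mathcal V=\cos\Phi-\cos\theta$, and $\Sigma_h$ has the Fourier symbol

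$$
\Sigma_h=\beta^2+\alpha\beta+\omega_L^2,\qquad \beta=\lambda-ivk,\qquad \omega_L^2=\cos\theta+4\kappa\sin^2(kh/2).
$$

The Floquet multiplier is $e^{\lambda h/v}$, so it suffices to take $|\operatorname{Im}\lambda|\le\pi v/h$.

The two roots in $\beta$ have real parts below a negative constant. Hence $|\Sigma_h|\ge(1+|\beta|+\omega_L)/C$ for $\operatorname{Re}\lambda\ge0$ and also near $\lambda=0$. If $|k|h\le3\pi/2$, then $\omega_L\ge|k|/C$. Otherwise $|\beta|\ge v|k|/3$. Thus, uniformly in $h$,

$$
|\Sigma_h|\ge(1+|\lambda|+|k|)/C. \tag{34}
$$

The symbols converge locally uniformly as $h\to0$. By (34), $G_h=\Sigma_h^{-1}$ therefore tends to $G_0$ in operator norm on $L^2$ and $H^1$, uniformly for bounded $\lambda$.

*The continuum.* The profile obeys $(1-v^2)\Psi''+\alpha v\Psi'=\sin\Psi-\gamma$. This is the equation of a damped pendulum with constant torque. It has a monotone connection between neighbouring saddles for one positive value of $\alpha v/\sqrt{1-v^2}$ [19].

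Its stability is known [20], and we recall the argument. Put $w=e^{-bx}Y$, with $b=v(2\lambda+\alpha)/[2(1-v^2)]$. Then

$$
\Big[-(1-v^2)\partial_x^2+\cos\Psi+\frac{\alpha^2v^2}{4(1-v^2)}\Big]Y=-\frac{\lambda(\lambda+\alpha)}{1-v^2}\,Y .
$$

For $\operatorname{Re}\lambda\ge0$ the two spatial exponents of $w$ have real parts of opposite sign, by (34) and continuity from $\lambda=0$. So $Y$ decays whenever $w$ does. The operator on the left is self-adjoint and has the nodeless zero mode $e^{b_0x}\Psi'$, where $b_0=b|_{\lambda=0}$. It is therefore nonnegative, which forces $\lambda=0$. This eigenvalue is algebraically simple, because

$$
\int e^{2b_0x}\Psi'(\alpha\Psi'-2v\Psi'')\,dx=(\alpha+2vb_0)\int e^{2b_0x}\Psi'^2dx\ne0 . \tag{35}
$$

*Existence on the lattice.* Write $\Phi=\Psi+w$, with $w\in H^1$ orthogonal to $\Psi'$. The profile equation is

$$
w+G_h(0)\big[\mathcal R+\sin(\Psi+w)-\sin\Psi-w\cos\theta\big]=0,
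$$

where $\mathcal R(h,v)$ is the residual of $\Psi$. By (34), $\partial_vG_h$ is uniformly bounded, and the bracket vanishes at the continuum solution. The derivative in $(w,v)$ is therefore continuous there. It is invertible by (35) and the Fredholm alternative. The implicit function theorem gives a fluxon for all small $h$.

*Stability on the lattice.* The Floquet operator on bounded sequences is a compact perturbation of that of the uniform state, whose spectral radius is less than $1$. Its spectrum on or outside the unit circle thus consists of eigenvalues. Each of them gives a bounded solution of $w=-G_h\mathcal Vw$, and this solution lies in $L^2$ because $\mathcal V$ does.

Large $|\lambda|$ are excluded by (34). Bounded $\lambda$ away from zero are excluded by the norm convergence. Near zero we use the operator Rouché theorem [21]: for an analytic family of the form identity plus compact, the total multiplicity of singular points inside a contour is preserved under perturbations that are small in norm.

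By (35) this multiplicity is one, and the translation mode accounts for it. In particular there is no Jordan block, since a solution $t\Phi'+w(x)$ with bounded $w$ would raise the multiplicity. The return map removes the translation mode, so the spectrum of $A$ lies strictly inside the unit circle. ∎
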